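\documentclass[reqno]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\pol}{\langle z\rangle}
\newcommand{\ser}{\langle\langle z\rangle\rangle}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1
   \end{smallmatrix}\right]}

\begin{document}

\title[The de Branges-Rovnyak realization on the Fock space]
{The de Branges-Rovnyak realization on the Fock space:
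existence and uniqueness from one recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang showed that a contractive multiplier $S$
between vector-valued Fock spaces has an essentially unique observable
coisometric realization, given by backward shifts on its de
Branges-Rovnyak space. We give a short proof. By the Pythagorean
theorem, the quadratic form of the de Branges-Rovnyak kernel satisfies
a recursion, and this recursion has no other solution. For an arbitrary
reproducing kernel Hilbert space of formal power series, the same
recursion says exactly that the backward-shift colligation is a
coisometry. Existence and uniqueness are the two directions of this
equivalence. The realization theory of inner multipliers and the
Beurling-Lax theorem follow quickly.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

Contractive multipliers between Fock spaces serve as the characteristic
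functions of row contractions \cite{Pop2, Cuntz}. Their de
Branges-Rovnyak theory was set up by Ball, Bolotnikov and Fang
\cite{BBF} and has since been developed and applied in, for instance,
\cite{BB-nc, JM, MS}. At its center is the functional-model realization
theorem \cite[Theorem 4.3]{BBF}, of which this note gives a short and
elementary proof. We first recall the one-variable prototype, which
goes back to de Branges and Rovnyak \cite{dBR1, dBR2}. All Hilbert
spaces are complex, and $\cL(\cU,\cY)$ stands for the bounded operators
from $\cU$ to $\cY$.

\begin{theorem} \label{T:classical}
Let $S$ be a holomorphic function on the unit disk whose values are
contractions in $\cL(\cU,\cY)$, and let $\cH(K_S)$ be the Hilbert space
with reproducing kernel
$(I-S(\lambda)S(\zeta)^*)/(1-\lambda\overline{\zeta})$. The operators
$$
Af=\frac{f(\lambda)-f(0)}{\lambda},\quad
Bu=\frac{S(\lambda)-S(0)}{\lambda}\,u,\quad Cf=f(0),\quad D=S(0)
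$$
form an observable coisometric colligation with state space $\cH(K_S)$
such that $S(\lambda)=D+\lambda C(I-\lambda A)^{-1}B$. Up to unitary
equivalence, $S$ has no other observable coisometric realization.
\end{theorem}

The four formulas amount to one instruction: {\em form the sum $f+Su$,
and split it into its backward shift and its constant term}. This
instruction makes sense for formal power series in noncommuting
variables, with $f$ taken from any reproducing kernel Hilbert space
$\cH$ of such series. We ask for which $\cH$ it defines a coisometry,
and find that it does so if and only if $\cH=\cH(K_S)$ (Proposition
\ref{P:key}). The ``if'' part gives the model. The ``only if'' part
gives its uniqueness, because every observable realization is a copy of
this construction on some $\cH$.

Let us compare this with earlier arguments. The proof in \cite{BBF}
obtains the invariance properties of $\cH(K_S)$ from three descriptions
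of its norm (Propositions 4.1 and 4.2 there). It obtains the coisometric
property from a structure theorem of \cite{BBF1}, a resolvent identity
and an analysis of its coefficients (Proposition 3.2 and Corollary 3.4).
Uniqueness comes from a second theorem of \cite{BBF1}, combined with
Lemmas 3.6 and 3.7 and Theorem 3.8. None of these results is used below.

The shortest earlier route known to us is the ``lurking isometry''
method. See \cite{ADRS, BB-survey} for the disk, \cite{BB-DA} for the
ball, and \cite[Theorem 3.16]{BV} for formal power series. To prove the
full theorem along the customary lines, one
\begin{enumerate}
\item[(a)] rearranges a kernel identity in two sets of variables,
\item[(b)] extends the resulting isometry and determines its domain,
\item[(c)] identifies the blocks of its adjoint with the model operators,
\item[(d)] computes $K_S$ from the resolvent formula for an arbitrary
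coisometric realization, and
\item[(e)] builds a second isometry and checks that it intertwines the
two colligations.
\end{enumerate}
We keep step (b). Step (a) becomes the subtraction of two Pythagorean
identities, and (c) becomes a single pairing. Since these steps are now
reversible, (d) is not needed, and (e) reduces to reading off the
coefficients of one series. The proof requires no computation with
resolvents, no operator square roots, no complementation theory, and no
boundedness of observability operators into the Fock space.

The ingredients have precedents. Closest to the existence half is the
one-variable construction of Frazho, ter Horst and Kaashoek
\cite[Example 2.4 and the Appendix]{FtHK}. They apply the Douglas
factorization lemma to the Stein identity for $I-M_SM_S^*$ to get a
coisometric realization on the defect space, and they suggest that
their construction may be of interest in several variables. Our
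recursion \eqref{rec} is the $d$-variable form of that identity, and our
density argument is the counterpart of theirs. For kernels already
known to come from a contractive output pair, an equivalence related to
Proposition \ref{P:key} is \cite[Lemma 3.7]{BBF}. Transporting the
state-space norm to the range of the observability operator is also a
standard device; see \cite{BBF1}. Our contribution is to formulate the
equivalence for an arbitrary $\cH$, with no invariance or norm
inequality assumed, so that one short argument proves the whole theorem.

Section \ref{S:kernels} fixes notation, and Section \ref{S:Schur}
contains the recursion and the equivalence. The realization theorem is
stated and proved in Section \ref{S:model}. Section \ref{S:BL}, on which
that proof does not depend, derives the accompanying results on inner
multipliers and shift-invariant subspaces.

\section{Formal reproducing kernels and their quadratic forms}
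\label{S:kernels}

Let $\cF_d$ be the set of words in the letters $1,\dots,d$, including
the empty word $\emptyset$. For $\alpha=i_N\cdots i_1$ put $|\alpha|=N$,
$\alpha^\top=i_1\cdots i_N$ and $z^\alpha=z_{i_N}\cdots z_{i_1}$, where
$z_1,\dots,z_d$ do not commute. We write $\cY\ser$ for the formal series
$f=\sum_\alpha f_\alpha z^\alpha$ with coefficients in $\cY$, and
$\cY\pol$ for the polynomials. The Fock space $H^2_\cY(\cF_d)$ consists
of the series with $\|f\|_2^2:=\sum_\alpha\|f_\alpha\|^2<\infty$. Its
inner product
$\langle f,p\rangle_2=\sum_\alpha\langle f_\alpha,p_\alpha\rangle$ makes
sense for every series $f$ when $p$ is a polynomial, and these numbers
determine $f$.

For any series $f$, set
$$
Ef=f_\emptyset,\qquad R_j^*f=\sum_\alpha f_{\alpha j}z^\alpha,\qquad
Wf=R_1^*f\oplus\cdots\oplus R_d^*f\oplus Ef.
$$
On the Fock space, $R_j^*$ is the adjoint of $R_j\colon f\mapsto fz_j$.
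The map $W$ sorts the coefficients of $f$ by the last letter of their
index. It is therefore a bijection from $\cY\ser$ onto
$\cY\ser^d\oplus\cY$ and from $\cY\pol$ onto $\cY\pol^d\oplus\cY$, and
\begin{equation} \label{pyth}
\langle f,p\rangle_2=\sum_{j=1}^d\langle R_j^*f,R_j^*p\rangle_2
+\langle Ef,Ep\rangle \qquad (f\in\cY\ser,\ p\in\cY\pol).
\end{equation}

A {\em kernel} is a formal series
$K(z,w)=\sum_{\alpha,\beta}K_{\alpha,\beta}z^\alpha w^{\beta^\top}$ with
coefficients in $\cL(\cY,\cY)$. By polarization, it is determined by its
quadratic form
$$
q_K(p)=\sum_{\alpha,\beta}\langle K_{\alpha,\beta}p_\beta,p_\alpha\rangle
\qquad (p\in\cY\pol).
$$
A {\em noncommutative formal reproducing kernel Hilbert space} (NFRKHS)
is a linear subspace $\cH$ of $\cY\ser$ with a Hilbert space norm for
which all the maps $\Phi_\alpha\colon f\mapsto f_\alpha$ are bounded. Its
kernel $K$ is given by $K_{\alpha,\beta}=\Phi_\alpha\Phi_\beta^*$. The
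vector $k_p=\sum_\alpha\Phi_\alpha^*p_\alpha\in\cH$ depends linearly on
$p\in\cY\pol$ and satisfies
\begin{equation} \label{repr}
\langle f,k_p\rangle_\cH=\langle f,p\rangle_2\quad(f\in\cH),
\qquad \|k_p\|_\cH^2=q_K(p).
\end{equation}
Only $f=0$ is orthogonal to every $k_p$, so the vectors $k_p$ are dense
in $\cH$.

We quote one fact, which is needed even to state the theorem: {\em a
kernel $K$ with $q_K\ge0$ is the kernel of exactly one NFRKHS}, denoted
by $\cH(K)$. This is the Moore-Aronszajn theorem \cite{Aron} for
$\cY$-valued functions on the set $\cF_d$; see \cite[Theorem 3.1]{BV}.

\section{The noncommutative Schur class: a recursion for the
associated kernel} \label{S:Schur}

Fix a series $S=\sum_\alpha s_\alpha z^\alpha$ with coefficients in
$\cL(\cU,\cY)$. It acts on $g\in\cU\ser$ by
$Sg=\sum_{\alpha,\gamma}s_\alpha g_\gamma z^{\alpha\gamma}$, and it
belongs to the {\em Schur class} $\cS_{nc,d}(\cU,\cY)$ if
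$M_S\colon g\mapsto Sg$ is a contraction from $H^2_\cU(\cF_d)$ to
$H^2_\cY(\cF_d)$. Define $T\colon\cY\pol\to\cU\pol$ by
$(Tp)_\gamma=\sum_\alpha s_\alpha^*p_{\alpha\gamma}$. Directly from this
formula,
\begin{equation} \label{T}
\langle Sg,p\rangle_2=\langle g,Tp\rangle_2
\qquad\text{and}\qquad R_j^*T=TR_j^*.
\end{equation}
The de Branges-Rovnyak kernel
$$
K_S(z,w)=\sum_\gamma z^\gamma w^{\gamma^\top}I_\cY
-\sum_{\alpha,\beta,\gamma}s_\alpha s_\beta^*\,
z^{\alpha\gamma}w^{(\beta\gamma)^\top}
$$
is the expansion of
$k_{\rm Sz}(z,w)I_\cY-S(z)k_{\rm Sz}(z,w)S(w)^*$, where
$k_{\rm Sz}(z,w)=\sum_\gamma z^\gamma w^{\gamma^\top}$. Its quadratic
form is
\begin{equation} \label{qS}
q_{K_S}(p)=\|p\|_2^2-\|Tp\|_2^2.
\end{equation}
If $S$ is in the Schur class, then $Tp=M_S^*p$ by \eqref{T}. In that
case $q_{K_S}\ge0$, and $\cH(K_S)$ is defined. The next two statements
hold for every series $S$.

\begin{lemma} \label{L:rec}
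The form $q_{K_S}$ is the only real function $q$ on $\cY\pol$ such that
$q(0)=0$ and
\begin{equation} \label{rec}
q(p)+\|ETp\|^2=\sum_{j=1}^d q(R_j^*p)+\|Ep\|^2
\quad\text{for all } p\in\cY\pol.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pyth} and \eqref{T},
$$
\|p\|_2^2=\sum_{j=1}^d\|R_j^*p\|_2^2+\|Ep\|^2,\qquad
\|Tp\|_2^2=\sum_{j=1}^d\|TR_j^*p\|_2^2+\|ETp\|^2.
$$
Subtraction shows that $q_{K_S}$ satisfies \eqref{rec}. Each $R_j^*$
annihilates constants and lowers the degree of every other polynomial,
so \eqref{rec} determines $q$ by induction on the degree.
\end{proof}

\begin{proposition} \label{P:key}
An NFRKHS $\cH\subset\cY\ser$ has kernel $K_S$ if and only if the formula
\begin{equation} \label{UH}
\bU_\cH(f\oplus u)=W(f+Su)\qquad(f\in\cH,\ u\in\cU)
\end{equation}
defines a coisometry $\bU_\cH\colon\cH\oplus\cU\to\cH^d\oplus\cY$.
\end{proposition}

The second condition includes the assertion that $R_j^*(f+Su)$ belongs
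to $\cH$.

\begin{proof}
For $p\in\cY\pol$ put
$$
a_p=k_p\oplus ETp\in\cH\oplus\cU,\qquad
b_p=k_{R_1^*p}\oplus\cdots\oplus k_{R_d^*p}\oplus Ep\in\cH^d\oplus\cY.
$$
Both are linear in $p$. The vectors $b_p$ are dense in $\cH^d\oplus\cY$,
because $Wp$ runs through all of $\cY\pol^d\oplus\cY$. For
$q(p)=\|k_p\|_\cH^2$, equation \eqref{rec} reads $\|a_p\|^2=\|b_p\|^2$.
By Lemma \ref{L:rec}, therefore, $\cH$ has kernel $K_S$ if and only if
$b_p\mapsto a_p$ extends to an isometry on $\cH^d\oplus\cY$, that is, if
and only if some coisometry $\bU\colon\cH\oplus\cU\to\cH^d\oplus\cY$
satisfies
\begin{equation} \label{adj}
\bU^*b_p=a_p\quad\text{for all } p\in\cY\pol.
\end{equation}

It remains to see that a bounded operator $\bU$ satisfies \eqref{adj}
exactly when it is given by \eqref{UH}. Given $f\oplus u$, let $h$ be the
series with $\bU(f\oplus u)=Wh$. By \eqref{repr}, \eqref{pyth} and
\eqref{T},
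\begin{align*}
\langle f\oplus u,\bU^*b_p\rangle
&=\sum_{j=1}^d\langle R_j^*h,R_j^*p\rangle_2+\langle Eh,Ep\rangle
=\langle h,p\rangle_2,\\
\langle f\oplus u,a_p\rangle
&=\langle f,p\rangle_2+\langle u,Tp\rangle_2=\langle f+Su,p\rangle_2.
\end{align*}
Thus \eqref{adj} holds if and only if $h=f+Su$ for every $f\oplus u$.
\end{proof}

\section{The model colligation: existence and uniqueness}
\label{S:model}

A {\em colligation} with state space $\cX$ is a bounded operator
$$
\bU=\begin{bmatrix}A&B\\ C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to
\begin{bmatrix}\cX^d\\ \cY\end{bmatrix},
$$
where the columns $A$ and $B$ have entries $A_j$ and $B_j$. Put
$\bA=(A_1,\dots,A_d)$, and let $\bA^\alpha=A_{i_N}\cdots A_{i_1}$ for
$\alpha=i_N\cdots i_1$. We call $\bU$ a {\em realization} of $S$ if
\begin{equation} \label{real}
s_\emptyset=D\quad\text{and}\quad s_{\alpha j}=C\bA^\alpha B_j
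\qquad(\alpha\in\cF_d,\ 1\le j\le d).
\end{equation}
This is the meaning of the transfer-function formula
$S(z)=D+C(I-Z(z)A)^{-1}Z(z)B$, in which
$Z(z)=[\,z_1I\ \cdots\ z_dI\,]$. We call $\bU$ {\em observable} if the
linear map
$$
\cO\colon\cX\to\cY\ser,\qquad \cO x=\sum_\alpha(C\bA^\alpha x)z^\alpha,
$$
is injective. Colligations $\bU$ and $\bU'$ are {\em unitarily
equivalent} if $(V^{(d)}\oplus I_\cY)\bU=\bU'(V\oplus I_\cU)$ for a
unitary $V$ between their state spaces, where $V^{(d)}$ is the direct sum
of $d$ copies of $V$. Unitary equivalence preserves \eqref{real},
observability and the coisometric property.

The model of \cite{BBF} is written with the words reversed. Let
$$
\tau f=\sum_\alpha f_{\alpha^\top}z^\alpha,\qquad
L_j^*f=\sum_\alpha f_{j\alpha}z^\alpha,
$$
and give $\cH^\tau(K_S)=\tau\cH(K_S)$ the norm for which $\tau$ is
unitary. Parts (2) and (3) below make up \cite[Theorem 4.3]{BBF}.

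\begin{theorem} \label{T:main}
Let $S\in\cS_{nc,d}(\cU,\cY)$.
\begin{enumerate}
\item The formulas
$$
A_jf=R_j^*f,\qquad B_ju=R_j^*(Su),\qquad Cf=f_\emptyset,\qquad
D=s_\emptyset
$$
define an observable coisometric realization of $S$ with state space
$\cH(K_S)$.
\item The formulas
\begin{align*}
A_{{\rm dBR},j}f&=L_j^*f, &
B_{{\rm dBR},j}u&=\tau R_j^*(Su)=L_j^*\tau(Su),\\
C_{\rm dBR}f&=f_\emptyset, & D_{\rm dBR}&=s_\emptyset
\end{align*}
define an observable coisometric realization of $S$ with state space
$\cH^\tau(K_S)$.
\item Every observable coisometric realization of $S$ is unitarily
equivalent to each of these two.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) These operators are the blocks of \eqref{UH} for $\cH=\cH(K_S)$. By
Proposition \ref{P:key}, they act between the stated spaces and form a
coisometry. Since $(A_jf)_\alpha=f_{\alpha j}$, induction on $|\alpha|$
gives $C\bA^\alpha f=f_\alpha$. Hence $\cO f=f$, which proves
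observability, and $C\bA^\alpha B_ju=(R_j^*(Su))_\alpha=s_{\alpha j}u$,
which proves \eqref{real}.

(2) We have $E\tau=E$. Also $\tau R_j^*f=L_j^*\tau f$, since both series
have coefficient $f_{\alpha^\top j}$ at $z^\alpha$. So the unitary $\tau$
carries the colligation in (1) to the one in (2).

(3) Now let $\bU=\sbm{A&B\\ C&D}$ be any observable coisometric
realization of $S$, with state space $\cX$. Give $\cH=\cO\cX$ the norm
for which the bijection $\cO\colon\cX\to\cH$ is unitary. The maps
$\Phi_\alpha=C\bA^\alpha\cO^{-1}$ are bounded, so $\cH$ is an NFRKHS. By
\eqref{real}, the series $\cO x+Su$ has constant term $Cx+Du$, and its
coefficient at $z^{\alpha j}$ is $C\bA^\alpha(A_jx+B_ju)$. In other words,
$$
W(\cO x+Su)=(\cO^{(d)}\oplus I_\cY)\,\bU(x\oplus u).
$$
Thus \eqref{UH} defines a colligation $\bU_\cH$ which is unitarily
equivalent to $\bU$, and hence coisometric. By Proposition \ref{P:key},
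$\cH$ has kernel $K_S$. Therefore $\cH=\cH(K_S)$ with equality of norms,
and $\bU_\cH$ is the colligation in (1).
\end{proof}

\begin{remark} \label{R:converse}
The proof of (3) shows that $q_{K_S}\ge0$ for any series $S$ which has an
observable coisometric realization. Then \eqref{T} and \eqref{qS} give
$|\langle Sg,p\rangle_2|\le\|g\|_2\|p\|_2$ for all
$g\in H^2_\cU(\cF_d)$ and $p\in\cY\pol$. So such a series is
automatically in the Schur class.
\end{remark}

\section{Inner multipliers and shift-invariant subspaces} \label{S:BL}

A multiplier $S$ is {\em inner} if $M_S$ is an isometry. The pair
$(C,\bA)$ is {\em isometric} if $\sbm{A\\ C}$ is an isometry, and $\bA$
is {\em strongly stable} if $\sum_{|\alpha|=N}\|\bA^\alpha x\|^2\to0$ as
$N\to\infty$ for each $x\in\cX$. The results of this section are known in
substance \cite{Pop1, Cuntz, BBF1, BBF, BB-nc}. We include them to show
that they need no further machinery.

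\begin{lemma} \label{L:isom}
The map $\cO$ is an isometry from $\cX$ into $H^2_\cY(\cF_d)$ if and only
if $(C,\bA)$ is isometric and $\bA$ is strongly stable.
\end{lemma}

\begin{proof}
We have $W\cO x=\cO A_1x\oplus\cdots\oplus\cO A_dx\oplus Cx$, and $W$
preserves Fock-space norms. So the pair is isometric whenever $\cO$ is.
For an isometric pair, iteration gives
$$
\|x\|^2=\sum_{|\alpha|<N}\|C\bA^\alpha x\|^2
+\sum_{|\alpha|=N}\|\bA^\alpha x\|^2.
$$
Hence $\|\cO x\|_2=\|x\|$ exactly when the last sum tends to zero.
\end{proof}

\begin{theorem} \label{T:inner}
Let $\bU$ be an observable coisometric realization of
$S\in\cS_{nc,d}(\cU,\cY)$.
\begin{enumerate}
\item $M_S$ is a partial isometry if and only if $(C,\bA)$ is isometric
and $\bA$ is strongly stable. In that case
$H^2_\cY(\cF_d)=\operatorname{Ran}\cO\oplus\operatorname{Ran}M_S$.
\item $S$ is inner if and only if $\bU$ is unitary and $\bA$ is strongly
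stable.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $\bU$ to be the model in Theorem \ref{T:main}(1), so that
$\cO f=f$. By \eqref{repr} and \eqref{qS}, $\|k_p\|\le\|p\|_2$. It follows
that $\cO$ is a contraction into $H^2_\cY(\cF_d)$ with $\cO^*p=k_p$, and
\eqref{qS} becomes
$$
\cO\cO^*+M_SM_S^*=I.
$$
As $\cO$ is injective, $M_S$ is a partial isometry if and only if $\cO$
is an isometry, and then their ranges are orthogonal complements. Lemma
\ref{L:isom} now gives (1).

Either condition in (2) implies the conditions in (1), so assume those.
Then
$$
\|\bU(f\oplus u)\|^2=\|f+Su\|_2^2=\|f\|^2_{\cH(K_S)}+\|Su\|_2^2.
$$
So the coisometry $\bU$ is unitary if and only if $\|Su\|_2=\|u\|$ for all
$u\in\cU$. Since $\|Suz^\alpha\|_2=\|Su\|_2$, this says that the positive
operator $I-M_S^*M_S$ annihilates every $uz^\alpha$, that is, that $M_S$
is an isometry.
\end{proof}

\begin{remark}
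In the arXiv version of \cite{BBF}, Theorem 4.6 states the criterion in
(2) without the requirement that $\bU$ be unitary. The requirement cannot
be dropped. For the scalar constant $S=\frac12$, the space $\cH(K_S)$ is
the Fock space with its norm multiplied by $2/\sqrt3$. The backward
shifts are strongly stable on it, but $S$ is not inner.
\end{remark}

\begin{corollary} \label{C:BL}
For an isometric pair $(C,\bA)$ with $\bA$ strongly stable, let
$$
\cM_{C,\bA}=\Big\{f\in H^2_\cY(\cF_d)\colon
\sum_\alpha(\bA^\alpha)^*C^*f_\alpha=0\Big\}.
$$
\begin{enumerate}
\item Every closed subspace $\cM$ of $H^2_\cY(\cF_d)$ which is invariant
under $R_1,\dots,R_d$ has this form.
\item Let $\sbm{B\\ D}$ be an isometry from a Hilbert space $\cU$ onto
the orthogonal complement of $\operatorname{Ran}\sbm{A\\ C}$. Then the
series $\theta$ realized by $\bU=\sbm{A&B\\ C&D}$ is inner, and
$\cM_{C,\bA}=\theta\cdot H^2_\cU(\cF_d)$.
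\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{L:isom}, $\cO$ is an isometry for such a pair, and
$\cM_{C,\bA}=\operatorname{Ker}\cO^*=(\operatorname{Ran}\cO)^\perp$. For
(1), take $\cX=\cM^\perp$, $A_j=R_j^*|_\cX$ and $C=E|_\cX$. Then $\cO$ is
the inclusion of $\cM^\perp$, and the pair has the required properties by
Lemma \ref{L:isom}. In (2), $\bU$ is unitary and observable, so Remark
\ref{R:converse} and Theorem \ref{T:inner} apply.
\end{proof}

\end{document}
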